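# The Quantum Communication Complexity of the Sink Function: a Shearer Principle for Protocols with Many Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sink problem, two parties hold XOR shares of a tournament on $t$ vertices and must decide whether it has a sink. This function refutes the log-approximate-rank conjecture and its quantum version. Its quantum communication complexity has been known to lie between $\Omega(t^{1/3})$ and $\tilde O(\sqrt t)$, and Sinha and de Wolf suspected that the upper bound is tight. We prove that the complexity is $\Theta(\sqrt t)$, with or without prior entanglement, and that it is $\Theta(t/r+\sqrt t)$ for protocols with $r\ge\log t$ messages.

The lower bound follows from a general property of quantum protocols. A protocol with $r$ messages and $q$ qubits assigns weights of total at most $q$ to the input coordinates. Correlating two uniform inputs in any way on a set of weight $w$ changes the acceptance probability by $O(\sqrt{rw})$. The same weights serve for all sets, however they overlap. The main tool is a strengthened data processing inequality for ordered products of operators along a martingale of quantum states.

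## 1 Introduction

### 1.1 Context and Motivations

The *sink function* was introduced by Chattopadhyay, Mande and Sherif [2020]. A string $z$ of $n=\binom t2$ bits orients the edges of the complete graph on $t$ vertices, and a *sink* is a vertex with no outgoing edge. Alice holds $x$, Bob holds $y$, and $\mathrm{SINK}_t(x,y)=1$ if $x\oplus y$ has a sink. The function has approximate rank $t^{O(1)}$ but randomized communication complexity $\Theta(t)$, which refutes the log-approximate-rank conjecture.

The same authors asked for its quantum communication complexity, and observed that Grover search gives $\tilde O(\sqrt t)$. Anshu, Boddu and Touchette [2019] and Sinha and de Wolf [2019] independently proved a lower bound of $\Omega(t^{1/3})$, which refutes the quantum version of the conjecture. Sinha and de Wolf suggested that Grover search is optimal up to the logarithmic factor.

Two obstacles stand in the way of a tight bound.

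The first is that the $t$ events "$v$ is a sink" *exclude each other*. This is why the approximate rank is small. The methods behind the tight bound for set disjointness [Razborov 2003] therefore give only $O(\log t)$ here.

The second is that these events *overlap*, since each edge has two endpoints. Overlaps are usually handled by Shearer's inequality, which bounds the information that a party *holds* about a typical vertex by $O(q/t)$ after $q$ qubits. The known hybrid arguments pay the square root of this quantity at each of the $r$ messages. This gives $r\sqrt{q/t}=\Omega(1)$, hence the exponent $1/3$. To do better, one should charge a message only for the information that it *carries*. That quantity does not obey Shearer's inequality (Example 2.3).

In this paper, we overcome both obstacles and determine the quantum communication complexity of the sink function up to a constant factor.

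### 1.2 Overview

We run the protocol on the uniform superposition of all inputs. In the Heisenberg picture there is then a single vector $\Psi$, and each message moves the *cut* between the two parties (Section 2).

#### 1.2.1 Fixing Input Bits

Suppose that Alice wants to set the bits of her input in a set $S$ to a string $a$. Before any communication she can do so locally. We construct, for every later cut, a *planting operator* on her side that does so approximately (Section 3). Its norm is bounded by an absolute constant. When a message moves the cut, the action of this operator on $\Psi$ changes by an amount governed by
$$\sum_{k\in S} I(X_k:\text{message}\mid \text{Bob's other registers},\,X_1,\dots,X_{k-1}).$$
Each term is conditioned on *all* earlier coordinates, including those outside $S$. The terms therefore do not depend on $S$, and the chain rule bounds their total by twice the size of the message.

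#### 1.2.2 Combining the Two Sides

Bob has planting operators too. At the first cut, the product of the two operators turns $\Psi$ into the run with $x_S=a$ and $y_S=b$. We then move both operators through the protocol, one message at a time (Section 4). Every error is evaluated on $\Psi$ and depends on only one of $a$ and $b$. The argument is thus unaffected by any correlation between them.

### 1.3 Summary of Contributions

#### 1.3.1 Weight Theorem

Every protocol with $r$ messages and $q$ qubits has coordinate weights of total at most $q$ with the following property. Correlating the inputs on a set of weight $w$ changes the acceptance amplitude by $O(\sqrt{rw})$ in root mean square (Theorem 4.2). In particular, detecting a correlation on a random set that contains each coordinate with probability at most $\delta$ requires $rq=\Omega(1/\delta)$ (Corollary 4.3).

#### 1.3.2 Complexity of the Sink Function

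The quantum communication complexity of $\mathrm{SINK}_t$ is $\Theta(\sqrt t)$. With $r\ge\log t$ messages it is $\Theta(t/r+\sqrt t)$ (Theorem 5.3). The lower bound $\Omega(t/r)$ holds for every $r$, and improves the bound $\Omega(t/r^2)$ of Anshu, Boddu and Touchette [2019].

#### 1.3.3 An Extension to Other XOR Functions

The lower bound uses nothing specific to tournaments. Let $f$ be a transitive function on $n$ bits whose less frequent value has a certificate of size $m$. Then computing $f(x\oplus y)$ requires $\Omega(\sqrt{n/m})$ qubits (Section 6).

### 1.4 Related Work

The closest works are those of Anshu, Boddu and Touchette [2019] and Sinha and de Wolf [2019]. Like them, we compare a planted sink with independent uniform inputs. This is the fooling distribution method of Rao and Sinha [2018], which builds on Ganor, Kol and Raz [2015] and was extended to quantum protocols by Anshu, Touchette, Yao and Yu [2017].

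Superposed inputs and cut-and-paste arguments with local operators go back to Jain, Radhakrishnan and Sen [2003]. Charging a message with a conditional mutual information is the idea behind the quantum information cost of Touchette [2015]. For set disjointness with $r$ messages, Braverman et al. [2015] proved a bound of $\tilde\Omega(n/r)$, and Yao and Zhou [2026] recently removed the logarithmic loss. These arguments rely on the instances of AND occupying disjoint coordinates. Our contribution concerns overlapping sets. The weights play the role that query magnitudes play in the hybrid argument of Bennett et al. [1997].

Petz [1986] characterized equality in the data processing inequality through the operators $\rho^{is}\sigma^{-is}$. Quantitative versions for a single pair of states were proved by Wilde [2015], Junge et al. [2018], Carlen and Vershynina [2020] and Faulkner et al. [2022]. We take from Wilde, Junge et al. and Faulkner et al. the method of differentiating an analytic function at the edge of a strip. The new point in Proposition 3.1 is that it handles an ordered product of any number of such operators, with no loss in the constant.

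Our upper bound combines the recursive search of Aaronson and Ambainis [2005] with error reduction that depends on the level, as in Høyer, Mosca and de Wolf [2003].

## 2 Protocols as Sequences of Cuts

All Hilbert spaces are finite-dimensional, and entropies are measured in nats. We write $\|\cdot\|$ for the norm of a vector and the operator norm, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Complex powers and logarithms of a positive semidefinite matrix are taken on its support, and vanish on its kernel.

### 2.1 Protocols

Alice and Bob hold $x,y\in\{0,1\}^n$ in their input registers. They also have work qubits, each owned by one party, in a pure state $\theta$ that does not depend on the inputs. The state $\theta$ may be entangled.

At step $j=1,\dots,r$, one party applies a unitary $U_j$ to its own qubits, controlled by its input. It then hands $q_j\ge1$ work qubits to the other party. The *cost* is $q=\sum_jq_j$, so $r\le q$. At the end one party computes the output. By purification, this model covers intermediate measurements and randomness.

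A protocol is *announcing* if its output is obtained by measuring a qubit of the last message in the computational basis. Any protocol becomes announcing after one more message of one qubit. Protocols are assumed to be announcing in the rest of Section 2 and in Sections 3 and 4.

We write $Q^*_r(F)$ for the least cost of a protocol with at most $r$ messages that computes $F$ with error at most $1/3$. We write $Q_r(F)$ when prior entanglement is not allowed, and drop $r$ when it is unrestricted.

### 2.2 Cuts

Let
$$\Psi=2^{-n}\sum_{x,y}|x\rangle|y\rangle\otimes\theta .$$
For $S\subseteq[n]$ and $a,b\in\{0,1\}^S$, let $P_a$ project onto $x_S=a$ and let $P'_b$ project onto $y_S=b$. We define the unit vectors
$$\Psi_a=2^{|S|/2}P_a\Psi,\qquad \Psi^b=2^{|S|/2}P'_b\Psi,\qquad \Psi_a^b=2^{|S|}P_aP'_b\Psi .$$
In particular $\Psi_x$ is defined for every $x\in\{0,1\}^n$.

An operator $O$ applied after step $j$ is represented by $(U_j\cdots U_1)^\dagger\,O\,(U_j\cdots U_1)$. Let $\mathfrak A_j$ and $\mathfrak B_j$ be the algebras that represent the operators on Alice's and on Bob's registers after step $j$. We call this pair *cut $j$*. The following facts are immediate from the definitions.

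- **(C1)** Each cut is a tensor factorization of the whole space. Since every $U_j$ commutes with the input projectors, we have $P_a\in\mathfrak A_j$ and $P'_b\in\mathfrak B_j$.
- **(C2)** Step $j$ has a factorization $A\otimes C\otimes B$, with $\dim C=2^{q_j}$, in which cuts $j-1$ and $j$ are $A|CB$ and $AC|B$, in some order.
- **(C3)** At cut $0$, Bob's reduced state of $\Psi_x$ does not depend on $x$. The same holds with the parties exchanged.
- **(C4)** In the factorization of step $r$, the accepting projector $\Pi$ acts on $C$.

We set
$$p=\|\Pi\Psi\|^2,\qquad p(a,b)=\|\Pi\Psi_a^b\|^2 .$$
Thus $p$ is the acceptance probability on independent uniform inputs, and $p(a,b)$ is that probability conditioned on $x_S=a$ and $y_S=b$.

### 2.3 Weights

Let $X$ be uniform in $\{0,1\}^n$, and let the system be in the state $\Psi_X$. Using the factorization of step $j$, we define
$$F_{j,k}=I(X_k:C\mid B\,X_{<k})\ge0,\qquad c_k=\sum_{j=1}^rF_{j,k}.$$
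The sum runs over the messages in both directions. Exchanging the parties gives numbers $c'_k$. The *weight* of coordinate $k$ is
$$w_k=\frac{c_k+c'_k}{4\ln 2}.$$
We write $c(S)$, $c'(S)$ and $w(S)$ for the sums over $k\in S$.

**Lemma 2.1.** *We have $w([n])\le q$. Moreover, if $B_j$ is Bob's side of cut $j$, then $I(X_S:B_j)\le c(S)$ for all $j$ and $S$.*

Both claims follow from the chain rule (Appendix A).

### 2.4 Examples

**Example 2.2 (Parity).** Suppose that Alice sends the parity of $x_S$. Then $c_k=\ln2$ for $k=\max S$, and $c_k=0$ otherwise. The weights depend on the order of the coordinates, but any fixed order will do.

**Example 2.3 (A shared pad).** Suppose that Alice draws a random bit $e$, sends $x_1\oplus e,\dots,x_m\oplus e$, and later sends $e$. The last message is a single bit, yet $I(X_k:C\mid B)=\ln 2$ for every $k\le m$. Hence the information that a message carries about separate coordinates can add up to much more than its length. In contrast, $F_{j,k}$ is $\ln2$ for $k=1$ and vanishes for $k>1$.

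## 3 Planting Operators

### 3.1 Design Choices

Fix a cut, and let $\rho$ and $\tau$ be Bob's reduced states of $\Psi$ and $\Psi_a$. The vector $\rho^z\tau^{-z}\Psi_a$ equals $\Psi_a$ at $z=0$. When $\operatorname{Re}z=1/2$, its reduced state on Bob's side is at most $\rho$, so Alice can obtain it from $\Psi$ by a contraction.

This suggests a definition, but the resulting error terms would be conditioned on nothing outside $S$. Example 2.3 shows that such terms are too large. We therefore reveal all of Alice's coordinates in order, and insert one factor $\rho^z\tau^{-z}$ each time a coordinate of $S$ is revealed.

### 3.2 Martingales of States

Let $(\omega^x)_{x\in\{0,1\}^n}$ be density matrices on $C\otimes B$, and let $X$ be uniform. We define the random density matrices
$$\omega_k=\mathbb E[\omega^X\mid X_{\le k}],\qquad \sigma_k=\operatorname{Tr}_C\omega_k\qquad(0\le k\le n).$$
For $S\subseteq[n]$ and $z\in\mathbb C$, we set
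$$u_{CB}(z)=\prod_{k\in S}\omega_{k-1}^{\,z}\,\omega_k^{-z},\qquad u_B(z)=\prod_{k\in S}\sigma_{k-1}^{\,z}\,\sigma_k^{-z},\tag{1}$$
where $k$ increases from left to right. Operators on $B$ are extended by the identity on $C$.

**Proposition 3.1 (Stability).** *For every $S\subseteq[n]$,*
$$\int_{\mathbb R}\frac{\pi}{2\sinh^2\pi s}\;\mathbb E\,\bigl\|\bigl(u_{CB}(is)-u_B(is)\bigr)\,\omega_n^{1/2}\bigr\|_2^2\;ds\;\le\;\sum_{k\in S}I(X_k:C\mid B\,X_{<k}).$$

**Lemma 3.2 (Domination).** *If $\operatorname{Re}z=1/2$, then for every $a\in\{0,1\}^S$,*
$$\mathbb E\bigl[u_{CB}(z)\,\omega_n\,u_{CB}(z)^\dagger\bigm| X_S=a\bigr]\le\omega_0 .$$

Both statements are proved in Appendix B, by backward induction along the martingale.

### 3.3 Properties of the Planting Operators

Proposition 3.1 concerns the line $\operatorname{Re}z=0$, while Lemma 3.2 concerns the line $\operatorname{Re}z=1/2$. A Gaussian average can be moved from one line to the other by Cauchy's theorem, so it benefits from both. We write $\kappa=e^{\pi/4}$.

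**Proposition 3.3 (Planting).** *For every $S\subseteq[n]$ and $a\in\{0,1\}^S$, there are operators $N^a_j\in\mathfrak A_j$, for $0\le j\le r$, such that:*

1. *$\|N_j^a\|\le\kappa$;*
2. *$N^a_0\Psi=\Psi_a$;*
3. *for uniform $a$ and every $j\ge1$, $\ \mathbb E_a\|(N^a_j-N^a_{j-1})\Psi\|^2\le\sum_{k\in S}F_{j,k}$.*

The construction is given in Appendix C. By symmetry, Bob has operators $N'^{\,b}_j\in\mathfrak B_j$ with the corresponding properties.

## 4 The Weight Theorem

### 4.1 Cut and Paste

The planting operators bound the effect of fixing both inputs by a sum of two terms, one for each party.

**Proposition 4.1.** *For every $S\subseteq[n]$ there are functions $\alpha,\beta:\{0,1\}^S\to[0,\infty)$ such that, for all $a$ and $b$,*
$$\bigl|\sqrt{p(a,b)}-\sqrt p\,\bigr|\le\alpha(a)+\beta(b),$$
*and such that, for uniform arguments,*
$$\mathbb E\,\alpha^2\le9\kappa^2\,r\,c(S),\qquad \mathbb E\,\beta^2\le9\kappa^2\,r\,c'(S).$$

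The proof is the hybrid argument of Section 1.2.2, and is detailed in Appendix D.

### 4.2 Main Result

A *coupling on $S$* is a random pair $(a,b)$ in which $a$ and $b$ are each uniform on $\{0,1\}^S$. Their joint distribution is arbitrary.

**Theorem 4.2 (Weight theorem).** *Every announcing protocol with $r$ messages and cost $q$ has weights $w_1,\dots,w_n\ge0$ of total at most $q$ such that, for every $S\subseteq[n]$ and every coupling $(a,b)$ on $S$,*
$$\mathbb E\,\bigl(\sqrt{p(a,b)}-\sqrt p\,\bigr)^2\le250\;r\,w(S).$$

*Proof.* The total weight is bounded by Lemma 2.1. By Proposition 4.1, the left-hand side is at most
$$2\,\mathbb E\alpha^2+2\,\mathbb E\beta^2\le18\kappa^2r\,\bigl(c(S)+c'(S)\bigr)=72\,e^{\pi/2}\ln2\cdot r\,w(S),$$
and $72\,e^{\pi/2}\ln 2<250$. ∎

Since the weights do not depend on $S$, we may average over $S$.

**Corollary 4.3 (Shearer principle).** *Let $S$ be a random set with $\Pr[k\in S]\le\delta$ for every $k$. Given $S$, let $(a,b)$ be a coupling on $S$. Then*
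$$\mathbb E\,\bigl(\sqrt{p(a,b)}-\sqrt p\,\bigr)^2\le250\,\delta\,r\,q .$$

## 5 Complexity of the Sink Function

Let $S_v$ be the set of edges at the vertex $v$, and let $z^v\in\{0,1\}^{S_v}$ be the orientation that makes $v$ a sink. Then $v$ is a sink of $x\oplus y$ exactly when $x_{S_v}\oplus z^v=y_{S_v}$. This holds for at most one vertex.

### 5.1 Lower Bound

**Proposition 5.1.** *Let $t\ge8$. If an entanglement-assisted protocol with $r$ messages and cost $q$ computes $\mathrm{SINK}_t$ with error at most $1/3$, then $(r+1)(q+1)\ge t/12500$.*

*Proof.* We make the protocol announcing. Independent uniform inputs have a sink with probability $t\,2^{1-t}\le1/16$. Hence
$$p\le\tfrac13+\tfrac23\cdot\tfrac1{16}=\tfrac38 .$$

Now choose $v$ uniformly, set $S=S_v$, choose $a$ uniformly, and set $b=a\oplus z^v$. Each edge lies in $S$ with probability $2/t$, and $(a,b)$ is a coupling on $S$. All inputs with $x_S=a$ and $y_S=b$ have a sink, so $p(a,b)\ge2/3$.

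Since $\sqrt{2/3}-\sqrt{3/8}>1/5$, Corollary 4.3 gives $1/25\le250\cdot(2/t)\cdot(r+1)(q+1)$. ∎

### 5.2 Upper Bound

The logarithmic factor in the Grover protocol can be removed.

**Proposition 5.2.** *For $r\ge\log t$, we have $Q_r(\mathrm{SINK}_t)=O(t/r+\sqrt t)$.*

The protocol is given in Appendix E.

**Theorem 5.3.** *Both $Q(\mathrm{SINK}_t)$ and $Q^*(\mathrm{SINK}_t)$ are $\Theta(\sqrt t)$. For $r\ge\log t$, both $Q_r(\mathrm{SINK}_t)$ and $Q^*_r(\mathrm{SINK}_t)$ are $\Theta(t/r+\sqrt t)$.*

*Proof.* Proposition 5.1 gives $q=\Omega(t/r)$. A protocol of cost $q$ has at most $q$ messages, so it also gives $q=\Omega(\sqrt t)$. Proposition 5.2 gives the upper bounds. ∎

This also shows that the dependence on $\delta$ in Corollary 4.3 cannot be improved.

## 6 An Extension to Other XOR Functions

A *1-certificate* of $f:\{0,1\}^n\to\{0,1\}$ is a pair $(S,z)$, with $z\in\{0,1\}^S$, such that $f=1$ on every string extending $z$. We write $f^\oplus(x,y)=f(x\oplus y)$.

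**Corollary 6.1.** *Suppose that $f=1$ on at most half of all strings. Suppose also that there is a random 1-certificate $(S,z)$ with $\Pr[k\in S]\le\delta$ for every $k$. Then*
$$Q^*_r(f^\oplus)=\Omega\bigl(1/(\delta r)\bigr)\qquad\text{and}\qquad Q^*(f^\oplus)=\Omega(\delta^{-1/2}).$$

*Proof.* A constant number of parallel repetitions reduces the error to $1/10$, and we then make the protocol announcing. We have $p\le0.55$. For uniform $a$ and $b=a\oplus z$, we have $p(a,b)\ge0.9$. Corollary 4.3 gives $\delta rq=\Omega(1)$, and the second bound follows from $r\le q$. ∎

**Example 6.2 (Transitive functions).** Suppose that $f$ is invariant under a group that permutes and possibly negates the input bits, and that acts transitively on the $n$ positions. Suppose that its less frequent value has a certificate of size $m$. A random image of this certificate contains each coordinate with probability $m/n$. Applying Corollary 6.1 to $f$ or to $1-f$ gives $Q^*(f^\oplus)=\Omega(\sqrt{n/m})$. For the sink function, $n/m=t/2$.

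## References

- S. Aaronson and A. Ambainis. 2005. Quantum search of spatial regions. *Theory of Computing* 1.
- A. Anshu, N. G. Boddu and D. Touchette. 2019. Quantum log-approximate-rank conjecture is also false. *FOCS*. arXiv:1811.10525.
- A. Anshu, D. Touchette, P. Yao and N. Yu. 2017. Exponential separation of quantum communication and classical information. *STOC*.
- C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani. 1997. Strengths and weaknesses of quantum computing. *SIAM J. Comput.* 26.
- G. Brassard, P. Høyer, M. Mosca and A. Tapp. 2002. Quantum amplitude amplification and estimation. *Contemp. Math.* 305.
- M. Braverman, A. Garg, Y. K. Ko, J. Mao and D. Touchette. 2015. Near-optimal bounds on bounded-round quantum communication complexity of disjointness. *FOCS*.
- E. A. Carlen and A. Vershynina. 2020. Recovery map stability for the data processing inequality. *J. Phys. A* 53. arXiv:1710.02409.
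- A. Chattopadhyay, N. S. Mande and S. Sherif. 2020. The log-approximate-rank conjecture is false. *J. ACM* 67.
- R. G. Douglas. 1966. On majorization, factorization, and range inclusion of operators on Hilbert space. *Proc. AMS* 17.
- T. Faulkner, S. Hollands, B. Swingle and Y. Wang. 2022. Approximate recovery and relative entropy I: general von Neumann subalgebras. *Commun. Math. Phys.* 389. arXiv:2006.08002.
- A. Ganor, G. Kol and R. Raz. 2015. Exponential separation of information and communication for Boolean functions. *STOC*.
- P. Høyer, M. Mosca and R. de Wolf. 2003. Quantum search on bounded-error inputs. *ICALP*.
- R. Jain, J. Radhakrishnan and P. Sen. 2003. A lower bound for the bounded round quantum communication complexity of set disjointness. *FOCS*.
- M. Junge, R. Renner, D. Sutter, M. M. Wilde and A. Winter. 2018. Universal recovery maps and approximate sufficiency of quantum relative entropy. *Ann. Henri Poincaré* 19.
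- I. Newman. 1991. Private vs. common random bits in communication complexity. *Inf. Process. Lett.* 39.
- D. Petz. 1986. Sufficient subalgebras and the relative entropy of states of a von Neumann algebra. *Commun. Math. Phys.* 105.
- A. Rao and M. Sinha. 2018. Simplified separation of information and communication. *Theory of Computing* 14.
- A. A. Razborov. 2003. Quantum communication complexity of symmetric predicates. *Izvestiya: Mathematics* 67.
- M. Sinha and R. de Wolf. 2019. Exponential separation between quantum communication and logarithm of approximate rank. *FOCS*. arXiv:1811.10090.
- D. Touchette. 2015. Quantum information complexity. *STOC*.
- A. Uhlmann. 1976. The "transition probability" in the state space of a *-algebra. *Rep. Math. Phys.* 9.
- D. V. Widder. 1961. Functions harmonic in a strip. *Proc. AMS* 12.
- M. M. Wilde. 2015. Recoverability in quantum information theory. *Proc. R. Soc. A* 471.
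- P. Yao and Y. Zhou. 2026. Information potential: a variational approach to quantum information complexity. arXiv:2609.39328.

# Appendices

## A Properties of the Weights

*Proof of Lemma 2.1.* By the chain rule,
$$\sum_kF_{j,k}=I(X:C\mid B)\le2\ln\dim C=2q_j\ln2 .$$
Hence $c([n])\le2q\ln2$. The same holds for $c'$, so $w([n])\le q$.

By (C3), the quantity $I(X_k:B_j\mid X_{<k})$ vanishes for $j=0$. By (C2), it changes by $\pm F_{j,k}$ at step $j$. It is therefore at most $c_k$ for every $j$. The bits of $X$ are independent, so conditioning on more of them can only increase the information about $X_k$. Thus
$$I(X_S:B_j)=\sum_{k\in S}I(X_k:B_j\mid X_{S\cap[k-1]})\le\sum_{k\in S}I(X_k:B_j\mid X_{<k})\le c(S).\qquad∎$$

## B Martingales of States: Proofs

We write $\mathbb E_k$ for the average over $X_k$ with $X_{<k}$ fixed. Then $\mathbb E_k\omega_k=\omega_{k-1}$ and $\mathbb E_k\sigma_k=\sigma_{k-1}$. In particular,
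$$\operatorname{supp}\omega_k\subseteq\operatorname{supp}\omega_{k-1},\qquad \operatorname{supp}\omega_k\subseteq C\otimes\operatorname{supp}\sigma_k.\tag{2}$$

### B.1 Stability

*Proof of Proposition 3.1.* We study the function
$$f(z)=\mathbb E\operatorname{Tr}\bigl[u_B(-z)\;\omega_n\;u_{CB}(\bar z)^\dagger\bigr].$$
Here $u_B(-z)$ is the product of the factors $\sigma_{k-1}^{-z}\sigma_k^{\,z}$ over $k\in S$ in increasing order. Likewise, $u_{CB}(\bar z)^\dagger$ is the product of the factors $\omega_k^{-z}\omega_{k-1}^{\,z}$ in decreasing order. Thus $f$ is a finite linear combination of functions $e^{\lambda z}$ with $\lambda$ real. It is entire, and bounded on the strip $0\le\operatorname{Re}z\le1/2$.

*Step 1: the origin.* At $z=0$ every power is a support projector. By (2), each of these projectors leaves $\omega_n$ unchanged when multiplied on either side. Hence $f(0)=1$. The same observation, with the product rule and cyclicity of the trace, gives
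$$-f'(0)=\sum_{k\in S}\mathbb E\operatorname{Tr}\bigl[\omega_n\,(\ln\omega_k-\ln\omega_{k-1}-\ln\sigma_k+\ln\sigma_{k-1})\bigr].$$
Averaging over $X_{>k}$ replaces $\omega_n$ by $\omega_k$ in the $k$-th term. That term is then
$$\mathbb E\,D(\omega_k\|\omega_{k-1})-\mathbb E\,D(\sigma_k\|\sigma_{k-1})=I(X_k:CB\mid X_{<k})-I(X_k:B\mid X_{<k}),$$
where $D$ is the relative entropy. Therefore
$$-f'(0)=\sum_{k\in S}I(X_k:C\mid B\,X_{<k}).\tag{3}$$

*Step 2: the line $\operatorname{Re}z=0$.* For real $s$, the operators $u_B(-is)$ and $u_{CB}(-is)$ are contractions. The number $f(is)$ is the expected Hilbert–Schmidt inner product of $u_{CB}(-is)\omega_n^{1/2}$ and $u_B(-is)\omega_n^{1/2}$, both of norm at most $1$. Hence
$$1-\operatorname{Re}f(is)\ge\tfrac12\,\mathbb E\,\bigl\|\bigl(u_{CB}(-is)-u_B(-is)\bigr)\omega_n^{1/2}\bigr\|_2^2.\tag{4}$$

*Step 3: the line $\operatorname{Re}z=1/2$.* We show that $|f(z)|\le1$ for $z=1/2+is$. Define $Y_n=\omega_n$ and
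$$Y_{k-1}=\begin{cases}\mathbb E_k\,Y_k&\text{if }k\notin S,\\[2pt] \mathbb E_k\bigl[\sigma_{k-1}^{-z}\sigma_k^{\,z}\;Y_k\;\omega_k^{-z}\omega_{k-1}^{\,z}\bigr]&\text{if }k\in S.\end{cases}$$
The factors with index below $k$ do not depend on $X_k$, so $f(z)=\operatorname{Tr}Y_0$.

We claim that $Y_k=W_k\,\omega_k^{1/2}$ for some matrix $W_k$ that depends on $X_{\le k}$ and satisfies $\|W_k\|_2\le1$. We use two forms of the Cauchy–Schwarz inequality for random matrices:
$$\|\mathbb E[WR]\|_2^2\le\|\mathbb E[R^\dagger R]\|\;\mathbb E\|W\|_2^2,\qquad \|\mathbb E[LW]\|_2^2\le\|\mathbb E[LL^\dagger]\|\;\mathbb E\|W\|_2^2.\tag{5}$$
Each follows by writing the expectation as a block row times a block column.

The claim holds for $k=n$ with $W_n=\omega_n^{1/2}$. Suppose that it holds for $k$.

- If $k\notin S$, let $R=\omega_k^{1/2}\omega_{k-1}^{-1/2}$. By (2) we may take $W_{k-1}=\mathbb E_k[W_kR]$. Moreover,
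$$\mathbb E_k[R^\dagger R]=\omega_{k-1}^{-1/2}\,\omega_{k-1}\,\omega_{k-1}^{-1/2}\le I .$$

- If $k\in S$, let $L=\sigma_{k-1}^{-z}\sigma_k^{\,z}$. Since $Y_k\,\omega_k^{-z}\omega_{k-1}^{\,z}=W_k\,\omega_k^{-is}\omega_{k-1}^{is}\,\omega_{k-1}^{1/2}$, we may take
$$W_{k-1}=\mathbb E_k\bigl[L\,W_k\,\omega_k^{-is}\omega_{k-1}^{is}\bigr].$$
The imaginary powers are contractions. Since $z+\bar z=1$, we also have
$$\mathbb E_k[LL^\dagger]=\sigma_{k-1}^{-z}\,\sigma_{k-1}\,\sigma_{k-1}^{-\bar z}\le I .$$

In both cases (5) gives $\|W_{k-1}\|_2\le1$, which proves the claim. It follows that $|f(z)|\le\|W_0\|_2\,\|\omega_0^{1/2}\|_2\le1$.

*Step 4: the Poisson formula.* A function $h$ that is bounded and continuous on the closed strip, and harmonic inside it, satisfies for $0<\varepsilon<1/2$ [Widder 1961]
$$h(\varepsilon)=\int_{\mathbb R}\frac{\sin2\pi\varepsilon}{\cosh2\pi s-\cos2\pi\varepsilon}\,h(is)\,ds+\int_{\mathbb R}\frac{\sin2\pi\varepsilon}{\cosh2\pi s+\cos2\pi\varepsilon}\,h(\tfrac12+is)\,ds .$$
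We apply this to $h=1-\operatorname{Re}f$, which is nonnegative on both lines by Steps 2 and 3. We drop the second integral, divide by $\varepsilon$, and let $\varepsilon\to0$. Since $h(0)=0$, Fatou's lemma gives
$$-f'(0)\ge\int_{\mathbb R}\frac{\pi}{\sinh^2\pi s}\,h(is)\,ds .$$
The proposition follows from (3) and (4), after the substitution $s\mapsto-s$. ∎

### B.2 Domination

*Proof of Lemma 3.2.* Define $M_n=\omega_n$. For $k\notin S$, let $M_{k-1}=\mathbb E_kM_k$. For $k\in S$, let
$$M_{k-1}=\omega_{k-1}^{\,z}\,\omega_k^{-z}\;M_k\;\omega_k^{-\bar z}\,\omega_{k-1}^{\,\bar z},\qquad\text{evaluated at }X_k=a_k .$$
Then $M_0$ is the conditional expectation in the statement.

We show that $M_k\le\omega_k$ by backward induction. For $k\notin S$, the step is the martingale property. For $k\in S$, the relation $z+\bar z=1$ gives $\omega_k^{-z}M_k\,\omega_k^{-\bar z}\le I$. Hence $M_{k-1}\le\omega_{k-1}^{\,z}\omega_{k-1}^{\,\bar z}=\omega_{k-1}$. ∎

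## C Construction of the Planting Operators

*Proof of Proposition 3.3.* Fix $S$, $a$ and a cut $j$. Bob's reduced states of the vectors $\Psi_x$ at this cut form a family of density matrices indexed by $x$. Let $u_j^x(z)\in\mathfrak B_j$ be the product (1) for this family, evaluated at $X=x$. We define
$$\xi_j(z)=2^{-(n-|S|)/2}\sum_{x:\;x_S=a}u_j^x(z)\,\Psi_x,\qquad \eta_j=\int_{\mathbb R}e^{-\pi s^2}\,\xi_j(is)\,ds .$$
By (C1), the term indexed by $x$ lies in the range of $P_x\in\mathfrak A_j$. The terms are therefore orthogonal, and there are no cross terms in Bob's reduced state of $\xi_j(z)$. For the same reason, Bob's reduced state of $\Psi$ is the average of the family.

*Property 1.* Let $\operatorname{Re}z=1/2$. By Lemma 3.2, Bob's reduced state of $\xi_j(z)$ is at most his reduced state of $\Psi$. By the lemma of Douglas [1966], matrices with $G^\dagger G\le H^\dagger H$ satisfy $G=MH$ for some contraction $M$. Viewing bipartite vectors as matrices, we find that $\xi_j(z)$ belongs to
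$$K=\{M\Psi:\ M\in\mathfrak A_j,\ \|M\|\le1\}.$$

The function $\xi_j$ is entire and bounded on the strip. By Cauchy's theorem,
$$\eta_j=\int_{\mathbb R}e^{\pi(1/2+is)^2}\,\xi_j(\tfrac12+is)\,ds,\qquad\text{where}\quad\int_{\mathbb R}\bigl|e^{\pi(1/2+is)^2}\bigr|\,ds=\kappa .$$
The set $K$ is compact, convex and invariant under phases, so $\eta_j\in\kappa K$. We choose $N_j^a\in\mathfrak A_j$ with $\|N^a_j\|\le\kappa$ and $N_j^a\Psi=\eta_j$.

*Property 2.* By (C3), all the states of the family coincide at cut $0$. Hence $u_0^x(z)\Psi_x=\Psi_x$ for all $z$, and $\eta_0=\Psi_a$.

*Property 3.* Consider the factorization of step $j$, and let $\omega^x$ be the reduced state of $\Psi_x$ on $CB$. Then $u^X_{j-1}$ and $u^X_j$ are $u_{CB}$ and $u_B$, in some order. By orthogonality,
$$\mathbb E_a\|\xi_j(is)-\xi_{j-1}(is)\|^2=\mathbb E\,\bigl\|\bigl(u_{CB}(is)-u_B(is)\bigr)\omega_n^{1/2}\bigr\|_2^2 .$$
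The Cauchy–Schwarz inequality in $s$ and Proposition 3.1 now give
$$\mathbb E_a\|\eta_j-\eta_{j-1}\|^2\le\Bigl(\int_{\mathbb R}\frac{2\sinh^2\pi s}{\pi}\,e^{-2\pi s^2}\,ds\Bigr)\sum_{k\in S}F_{j,k}.$$
The integral equals $(e^{\pi/2}-1)/(\pi\sqrt2)$, which is less than $1$. ∎

## D Cut and Paste

*Proof of Proposition 4.1.* Fix $a$ and $b$, and write $N_j=N^a_j$ and $N'_j=N'^{\,b}_j$. Let
$$e(a)=\sum_{j=1}^r\|(N_j-N_{j-1})\Psi\|,\qquad e'(b)=\sum_{j=1}^r\|(N'_j-N'_{j-1})\Psi\| .$$
By Proposition 3.3 and the Cauchy–Schwarz inequality,
$$\mathbb E\,e^2\le r\,c(S),\qquad \mathbb E\,e'^2\le r\,c'(S).\tag{6}$$

*Moving the operators.* Since $N_0$ commutes with $P'_b$, we have
$$N_0N'_0\Psi=2^{|S|/2}P'_b\,N_0\Psi=\Psi_a^b .$$
Suppose that Alice sends message $j$. Then $\mathfrak A_j\subseteq\mathfrak A_{j-1}$, so $N'_{j-1}$ commutes with both $N_{j-1}$ and $N_j$. We update her operator first, and then Bob's:
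$$\|N_jN'_{j-1}\Psi-N_{j-1}N'_{j-1}\Psi\|\le\kappa\,\|(N_j-N_{j-1})\Psi\|,$$
$$\|N_jN'_j\Psi-N_jN'_{j-1}\Psi\|\le\kappa\,\|(N'_j-N'_{j-1})\Psi\| .$$
If Bob sends the message, we exchange the roles. At the last step we update only the sender's operator.

Let $N$ and $N'$ be the operators obtained at the end. In the factorization $A\otimes C\otimes B$ of step $r$, the operator $N$ acts on $A$, the operator $N'$ acts on $B$, and $\Pi$ acts on $C$. We have
$$\|N'N\Psi-\Psi_a^b\|\le\kappa(e+e'),\qquad\|N\Psi-\Psi_a\|\le e,\qquad\|N'\Psi-\Psi^b\|\le e'.\tag{7}$$

*Removing the operators.* Let $\rho^a$ and $\rho$ be the reduced states of $\Psi_a$ and $\Psi$ on $CB$. By Uhlmann's theorem [1976], there is a unitary $V$ on $A$ such that $d(a)=\|\Psi_a-V\Psi\|$ satisfies
$$d(a)^2=2-2\bigl\|\sqrt{\rho^a}\sqrt\rho\,\bigr\|_1\le-2\ln\bigl\|\sqrt{\rho^a}\sqrt\rho\,\bigr\|_1\le D(\rho^a\|\rho).$$
The last step is the standard comparison of fidelity and relative entropy. Since $CB$ is Bob's side of a cut, Lemma 2.1 gives
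$$\mathbb E\,d^2\le I(X_S:CB)\le c(S).\tag{8}$$
In the same way, there is a unitary $V'$ on $B$ such that $d'(b)=\|\Psi^b-V'\Psi\|$ satisfies $\mathbb E\,d'^2\le c'(S)$.

Now consider the six numbers
$$\|\Pi\Psi_a^b\|,\quad\|\Pi N'N\Psi\|,\quad\|\Pi N'\Psi_a\|,\quad\|\Pi N'\Psi\|,\quad\|\Pi\Psi^b\|,\quad\|\Pi\Psi\| .$$
The first is $\sqrt{p(a,b)}$ and the last is $\sqrt p$. Consecutive numbers differ by at most
$$\kappa(e+e'),\qquad\kappa e,\qquad\kappa d,\qquad e',\qquad d',$$
respectively. The first, second and fourth bounds follow from (7). The third holds because $V$ commutes with $\Pi N'$, and the fifth because $V'$ commutes with $\Pi$.

We may therefore take $\alpha=\kappa(2e+d)$ and $\beta=\kappa(2e'+d')$. By (6), (8) and the triangle inequality, $(\mathbb E\alpha^2)^{1/2}\le3\kappa\sqrt{r\,c(S)}$. The bound for $\beta$ is symmetric. ∎

## E A Protocol for the Sink Function

Let $a_v=x_{S_v}\oplus z^v$ and $b_v=y_{S_v}$, so that $v$ is a sink exactly when $a_v=b_v$. We first allow shared randomness. A *hash* of length $\ell$ is a shared uniformly random linear map to $\mathbb F_2^\ell$. Two distinct strings have the same hash with probability $2^{-\ell}$.

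### E.1 Searching a Group of Vertices

**Lemma E.1.** *Consider a group of $m=2^h$ vertices, with $h\ge16$. There is a protocol of cost $O(\sqrt m)$ after which both parties hold the same vertex of the group. If the group contains the sink, then this vertex is the sink with probability at least $1/50$.*

*Proof.* We label the vertices by strings of $h$ bits. Each party has an $h$-qubit register, initially zero. Between the operations below, the joint state lies in the span of the vectors $|v\rangle|v\rangle$, which we abbreviate to $|v\rangle$.

Let $L=\lfloor\log_3\sqrt m\rfloor$ and $h_\ell=\min(4\ell,h)$. The assumption $h\ge16$ gives $h_L=h$. At level $\ell$, the last $h_\ell$ bits of a label are *active*. For $1\le\ell\le L$ we use three operations, each of which is its own inverse.

- $H_\ell$ applies Hadamard gates to the bits that become active at level $\ell$. There are at most four of them. Bob sends his copies to Alice and gets them back, at a cost of at most $8$.
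- $Z_\ell$ negates $|v\rangle$ if all the active bits of $v$ are zero. Alice does this alone.
- $O_\ell$ negates $|v\rangle$ if $a_v$ and $b_v$ agree under a hash of length $5\ell+1$, drawn once for this level. Alice computes her hash value and sends it, Bob applies the phase and returns it, and Alice erases it. The cost is $10\ell+2$.

We apply one round of amplitude amplification [Brassard et al. 2002] at each level:
$$T_0=I,\qquad G_\ell=T_{\ell-1}H_\ell,\qquad T_\ell=-\,G_\ell\,Z_\ell\,G_\ell^{-1}\,O_\ell\,G_\ell .$$
The parties apply $T_L$ and measure their registers. The cost of $T_\ell$ is three times that of $T_{\ell-1}$, plus $O(\ell)$. The total cost is therefore $O(3^L)=O(\sqrt m)$.

Suppose that the group contains the sink $v_*$. Its *level-$\ell$ block* is the set of labels that agree with $v_*$ on the inactive bits. The operations of levels up to $\ell$ preserve the span of this block. With probability at least
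$$1-\sum_{\ell\ge1}2^{4\ell}\,2^{-5\ell-1}=\tfrac12,$$
every $O_\ell$ negates only $|v_*\rangle$ within the level-$\ell$ block. We assume that this happens.

Let $v_\ell$ be $v_*$ with the bits active at level $\ell$ set to zero, and let $\lambda_\ell=\langle v_*|T_\ell|v_\ell\rangle$. Then $\lambda_0=1$, and
$$\mu_\ell:=\langle v_*|G_\ell|v_\ell\rangle=2^{-(h_\ell-h_{\ell-1})/2}\,\lambda_{\ell-1},\qquad\lambda_\ell=3\mu_\ell\bigl(1-\tfrac43\mu_\ell^2\bigr).$$
Let $g_\ell=3^\ell\,2^{-h_\ell/2}=\max\bigl((3/4)^\ell,\,3^\ell/\sqrt m\bigr)\le1$. By induction, $0\le\lambda_\ell\le g_\ell$ and $0\le\mu_\ell\le g_\ell/3$. Moreover $g_L>1/3$ and $\sum_{\ell=1}^Lg_\ell^2\le\frac97+\frac98$. Hence
$$\lambda_L=g_L\prod_{\ell=1}^L\bigl(1-\tfrac43\mu_\ell^2\bigr)\ge\tfrac13\Bigl(1-\tfrac4{27}\bigl(\tfrac97+\tfrac98\bigr)\Bigr)>\tfrac15 .$$
Since $v_L$ is the zero label, the overall success probability is at least $\frac12\cdot\frac1{25}$. ∎

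### E.2 The Full Protocol

*Proof of Proposition 5.2.* We may assume that $t$ is large. The protocol of Lemma E.1 has $O(\sqrt m)$ messages. Since $r\ge\log t$, we can choose a power of two $m=\Theta(\min(r^2,t))$, with $2^{16}\le m\le t$, for which it has at most $r-2$ messages.

We split the vertices into $\lceil t/m\rceil$ groups of size $m$, padding with dummy vertices for which $a_v\ne b_v$. For each group, the parties run $100$ independent copies of Lemma E.1. All the copies run in parallel. Alice then sends, for each vertex $v$ found, a fresh hash of $a_v$ of length $\lceil\log_2(1000\,t)\rceil$. Bob accepts if one of these agrees with the hash of $b_v$.

If there is a sink, it is missed with probability at most $(49/50)^{100}<0.14$. If there is none, Bob accepts with probability at most $100t/(1000\,t)=0.1$. Since $\sqrt m=\Omega(\log t)$, the cost is
$$O\bigl(\tfrac tm(\sqrt m+\log t)\bigr)=O\bigl(t/\sqrt m\bigr)=O\bigl(t/r+\sqrt t\bigr).$$

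It remains to remove the shared randomness. By the sampling argument of Newman [1991], a protocol on $n$-bit inputs needs only $O(\log n)$ shared random bits if its error may increase by $0.1$. That argument involves only acceptance probabilities, so it applies to quantum protocols. Alice draws these $O(\log t)$ bits and sends them in one initial message. The protocol then has at most $r$ messages and error less than $1/3$. ∎
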